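\documentclass[11pt,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\DeclareMathOperator{\cnx}{div}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\supp}{supp}
\def\eps{\varepsilon}
\def\xR{\mathbf{R}}
\def\jp#1{\langle #1\rangle}
\def\cH{\mathcal{H}}
\def\cW{\mathcal{W}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\fB{\mathfrak{B}}
\def\one{\mathbf{1}}
\numberwithin{equation}{section}

\title[Strichartz estimates for water waves in higher dimensions]
{Strichartz estimates without loss for water waves in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study water waves with surface tension whose free surface has dimension $d\ge2$. We prove that sufficiently smooth solutions satisfy the same Strichartz estimates as the linearized system, end point included, if the surface is non-trapping and the data lie in a Sobolev space with weight $\jp{x}^{1/2}$. Neither assumption is needed when $d=1$. For $d\ge2$ we show that the exponent $1/2$ is sharp, even for small data, and that non-trapping cannot be dropped. For non-trapping solutions without any weight, we remove half of the previously known loss.
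\end{abstract}
\maketitle

\section{Introduction}

An incompressible, irrotational fluid, subject to gravity and surface tension, fills at time $t$ a domain $\Omega_t\subset\xR^{d+1}$ with upper boundary $\Sigma_t=\{y=\eta(t,x)\}$. The velocity potential $\phi$ is harmonic and satisfies the Neumann condition on the bottom. With $\psi=\phi|_{\Sigma_t}$ and $G(\eta)\psi=(\partial_y\phi-\nabla\eta\cdot\nabla\phi)|_{\Sigma_t}$, the equations of motion are
\begin{equation}\label{system}
\left\{
\begin{aligned}
&\partial_t\eta=G(\eta)\psi,\\
&\partial_t\psi+g\eta=\cnx\Big(\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}\Big)
-\frac12|\nabla\psi|^2+\frac12(1+|\nabla\eta|^2)\fB^2 .
\end{aligned}\right.
\end{equation}
Here $g>0$, and the vertical and horizontal velocities at the surface are
\[
\fB=\frac{\nabla\eta\cdot\nabla\psi+G(\eta)\psi}{1+|\nabla\eta|^2},\qquad V=\nabla\psi-\fB\nabla\eta .
\]

Set $\cH^s=H^{s+\frac12}\times H^s$ and $\cW^{s,q}=W^{s+\frac12,q}\times W^{s,q}$ (Bessel potential spaces on $\xR^d$). A pair $(p,q)$ is \emph{admissible} if
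\[
\frac2p+\frac dq=\frac d2,\qquad 2\le p\le\infty,\quad 2\le q<\infty .
\]
At high frequency the linearization of \eqref{system} at rest is $\partial_tu+i|D_x|^{3/2}u=0$. Its solutions with data in $H^s$ belong to $L^pW^{s-\frac1{2p},q}$, and by scaling this exponent is the best possible.

For $d=1$, Alazard, Burq and Zuily \cite[Theorem 1.2]{ABZ2} proved that every solution of \eqref{system} in $C^0([0,T],\cH^s)$, $s>11/2$, belongs to $L^p\cW^{s-\frac1{2p},q}$. For $s>5/2$ they obtained the semi-classical estimate, which corresponds to the exponent $s-\frac1p$; see also Christianson--Hur--Staffilani \cite{CHS} and Nguyen \cite{Ng2}. For $d\ge2$, the largest gain that we know of in the literature is the semi-classical one, due to Nguyen \cite{Ng1} for $s>\frac52+\frac d2$. Smaller gains at lower regularity are due to de Poyferr\'e--Nguyen \cite{dPN} and Ai \cite{Ai}. Our aim is to decide when the optimal estimate of \cite{ABZ2} holds for $d\ge2$.

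\subsection{Assumptions}
Throughout the paper $d\ge2$, $s>7+\frac d2$ and $I=[0,T]$. As in \cite{ABZ1,ABZ2}, $\Omega_t$ is the part below $\Sigma_t$ of a fixed connected open set, which contains $\{\eta(t,x)-h_0\le y\le\eta(t,x)\}$ for some $h_0>0$ and all $t\in I$. A \emph{solution} is a pair $(\eta,\psi)\in C^0(I,\cH^s)$ satisfying this condition and \eqref{system}. Local existence and uniqueness are given by \cite[Theorem 1.1]{ABZ1}.

A solution is \emph{non-trapping} if, for each $t\in I$, no geodesic of the hypersurface $\Sigma_t$ stays in a bounded set for all positive times. We measure its size near a point by
\begin{equation}\label{defm}
m(x)=\sup\big\{|\partial^\beta\eta(t,x')|+|\partial^\beta\psi(t,x')|\ :\ t\in I,\ |x'-x|\le1,\ 1\le|\beta|\le3\big\}.
\end{equation}

\subsection{Main results}

\begin{theo}\label{T1}
Let $(\eta,\psi)$ be a non-trapping solution, in infinite depth or over a flat bottom. Assume that $\jp x^{1/2}\eta|_{t=0}$ and $\jp x^{1/2}\psi|_{t=0}$ belong to $H^{s_0}$ for some $s_0>5+\frac d2$. Then, for every admissible pair,
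\[
(\eta,\psi)\in L^p\big(I,\cW^{s-\frac1{2p},q}\big).
\]
Over an arbitrary bottom, the same conclusion holds for every non-trapping solution such that
\begin{equation}\label{D}
\int_{\xR^d}\jp x\,m(x)^2\,dx<\infty .
\end{equation}
\end{theo}

\begin{theo}\label{T2}
Over an arbitrary bottom, every non-trapping solution satisfies, for every admissible pair,
\[
(\eta,\psi)\in L^p\big(I,\cW^{s-\frac3{4p},q}\big).
\]
\end{theo}

The next result shows that the two assumptions of Theorem \ref{T1} are sharp. Given $\kappa>0$, we say that a solution \emph{has loss $\kappa$} if, for every $T'\in(0,T]$ and every admissible pair with $p<\infty$,
\[
(\eta,\psi)\notin L^p\big([0,T'],\cW^{s-\frac{1+\kappa}{2p},q}\big).
\]

\begin{theo}\label{T3}
Let the depth be infinite or the bottom be flat.

$(a)$ For every $\alpha\in[0,\frac12)$ there exist $\kappa=\kappa(d,\alpha)>0$ and non-trapping solutions with loss $\kappa$ for which $\|\jp x^\alpha(\eta,\psi)|_{t=0}\|_{\cH^s}$ is arbitrarily small.

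$(b)$ There exist $\kappa=\kappa(d)>0$ and a solution with loss $\kappa$ whose initial data are compactly supported.
\end{theo}

\begin{rema}
$(i)$ Let $p$ tend to $2$. Compared with the Sobolev embedding into H\"older spaces, Theorems \ref{T1} and \ref{T2} gain respectively $\frac34-$ and $\frac58-$ derivatives. The gain in \cite{Ng1} is $\frac12-$. For $d\ge3$ both theorems include the end point $p=2$.

$(ii)$ By Theorem \ref{T3}$(a)$, the statement of \cite[Theorem 1.2]{ABZ2} is false in every dimension $d\ge2$, however large $s$ is and however small the data are.

$(iii)$ Small solutions are non-trapping. So is every solution, on a short time interval, if $\Sigma_0$ is non-trapping (Remark \ref{rem.nt}).

$(iv)$ Two points are left open. The threshold $s>7+\frac d2$ is higher than that of \cite{Ng1}, and we do not expect it to be optimal. Also, Theorem \ref{T3} shows that the constant $\frac34$ in Theorem \ref{T2} cannot be lowered to $\frac{1+\kappa}2$, but we do not know its best value.

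$(v)$ Estimates without loss for linear equations on non-trapping backgrounds were obtained by Staffilani--Tataru \cite{ST}, Robbiano--Zuily \cite{RZ}, Bouclet--Tzvetkov \cite{BT}, Tataru \cite{Ta2}, Marzuola--Metcalfe--Tataru \cite{MMT1} and, for fractional orders, Dinh \cite{Di}. There the second derivatives of the metric decay at least like $|x|^{-2}$. Condition \eqref{D} gives only $o(|x|^{-1})$, and $o(|x|^{-1/2})$ for the transport field $V$. Water waves in spaces with integer weights were constructed by Zhu \cite{Zhu}.
\end{rema}

\subsection{Strategy of the proofs}
We start from the symmetrization of \cite{ABZ1}. As in \cite{ABZ2}, we localize at frequency $1/h$, smooth the coefficients at a scale $h^\delta$ with $\delta<\frac14$, and pass to the time $\sigma=h^{-1/2}t$. The waves must then be followed over a distance $h^{-1/2}$.

The change of variables which flattens the metric in \cite{ABZ2} is not available for $d\ge2$. We use instead a WKB construction on the Fourier side, for a point source. It needs only one weighted integral of the coefficients along the rays to be small. Since the metric is quadratic in $\nabla\eta$, condition \eqref{D} gives this smallness for outgoing rays, and as in \cite{BT,Ta2} outgoing rays suffice for the $TT^*$ argument. Bounded regions are treated by the method of \cite{ST}, which combines short time estimates with a local energy bound. For Theorem \ref{T2} we partition space according to the size of the coefficients, by analogy with the partitions of time in \cite{Ta1}.

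The counterexamples rest on the fact that a small bump on the surface is a converging lens for geodesics. A row of bumps is a lens guide, as in laser optics \cite{KL}. It traps no geodesic, but it keeps a Gaussian beam narrow over a long distance. A ring of bumps carries a stable closed geodesic.

\section{Preliminaries}

Constants may depend on the solution and on $T$, but not on $h=2^{-j}$, which is always small. We write $\|\cdot\|$ for the $L^2$ norm, and for operators $O(h^k)$ refers to the norm on $L^2$. We fix $\theta\in C_0^\infty(-2,2)$, even, with $0\le\theta\le1$ and $\theta=1$ on $[-1,1]$. The dyadic blocks are $\Delta_j=\chi(hD_x)$, where $\supp\chi\subset\{\frac12\le|\xi|\le2\}$.

\subsection{Semi-classical calculus}
Set
\[
\delta=\frac3{13},\qquad \kappa_0=\frac12-2\delta>0 .
\]
Let $S_\delta$ be the class of symbols with $|\partial^\beta_{x,\xi}b|\le C_\beta h^{-\delta|\beta|}$, and let $b^w=b^w(x,hD_x)$ be the Weyl quantization. Since $1-2\delta$ and $2-6\delta$ exceed $\frac12$, the standard calculus \cite[Chapter 4]{Zw} gives, for $b,b'\in S_\delta$,
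\begin{equation}\label{calc}
b^w=O(1),\qquad b^wb'^w=(bb')^w+O(h^{\frac12}),\qquad \frac ih[b^w,b'^w]=\{b,b'\}^w+O(h^{\frac12}).
\end{equation}
Moreover $b^wb'^w=O(h^\infty)$ if the supports are disjoint, and $b^w\ge-Ch^{1/2}$ if $b\ge0$ (sharp G\aa rding inequality).

We also use the following consequence of Schur's test.
\begin{enumerate}
\item[(K)] If $b(x,x',\xi)$ is supported in $|\xi|\le C$ and $|\partial_\xi^\beta b|\le A$ for $|\beta|\le d+1$, the operator with kernel $(2\pi h)^{-d}\int e^{i(x-x')\cdot\xi/h}b\,d\xi$ has norm $O(A)$ on every $L^q$.
\end{enumerate}
For paradifferential operators $T_b$ and the classes $\Gamma^k_\rho$ we follow \cite{ABZ1,Me}. By (K) and spectral localization, if $b\in\Gamma^k_0$ then $T_b$ maps the Besov space $B^{\varsigma}_{q,r}$ to $B^{\varsigma-k}_{q,r}$.

\subsection{The Dirichlet--Neumann operator}
By \cite[Section 2]{ABZ1}, $G(\eta)$ is bounded from $H^\varsigma$ to $H^{\varsigma-1}$ for $1\le\varsigma\le s$, and its derivative with respect to $\eta$ is
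\begin{equation}\label{shape}
dG(\eta)\psi\cdot\dot\eta=-G(\eta)(\fB\dot\eta)-\cnx(V\dot\eta).
\end{equation}
Hence $\fB,V\in L^\infty(I,H^{s-1})$, $\partial_t(\eta,\psi)\in L^\infty(I,\cH^{s-3/2})$, and $\partial_tV$ is bounded.

Put $M(x)=\sup_{|x'-x|\le1}m(x')^2$. This function is bounded by a finite sum of translates of $m^2$. For $\varsigma>3+\frac d2$ and $k\in\{0,1\}$, the Sobolev inequality on the sets $I\times B(x,3)$ gives
\begin{equation}\label{Mint}
\int\jp x^kM\,dx\le C\big\|\jp x^{k/2}(\eta,\psi)\big\|^2_{H^1(I,H^\varsigma)} .
\end{equation}
In particular $M\in L^1(\xR^d)$ for every solution. The following lemma is proved in the Appendix.

\begin{lemm}\label{weight}
Under the assumptions of the first part of Theorem \ref{T1}, condition \eqref{D} holds.
\end{lemm}

\subsection{Symmetrization}
Let
\[
\gamma_0(t,x,\xi)=\Big(|\xi|^2-\frac{(\nabla\eta\cdot\xi)^2}{1+|\nabla\eta|^2}\Big)^{3/4}.
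\]
For fixed $t$, the Hamiltonian curves of $\gamma_0(t)$ project onto the geodesics of $\Sigma_t$.

\begin{lemm}[{\cite[Corollary 4.9]{ABZ1}}]\label{sym}
There are symbols $\mathsf p,\mathsf q,\gamma_1$ such that $\Phi=T_{\mathsf p}\eta+iT_{\mathsf q}(\psi-T_\fB\eta)\in L^\infty(I,H^s)$ satisfies
\[
\partial_t\Phi+T_V\cdot\nabla\Phi+iT_\gamma\Phi=F\in L^\infty(I,H^s),\qquad
\gamma=\gamma_0+\gamma_1-\tfrac i2\,\partial_x\cdot\partial_\xi\gamma_0 .
\]
Here $\mathsf q$ is a power of $1+|\nabla\eta|^2$, the symbol $\mathsf p\in\Gamma^{1/2}_1$ has an elliptic principal part, and $T_{\mathsf p}$, $T_{\mathsf q}$ preserve real functions. The symbol $\gamma_1$ is real and homogeneous of degree $\frac12$ in $\xi$. It is linear in $\nabla^2\eta$, with coefficients which are smooth functions of $(\nabla\eta,\xi)$ for $\xi\ne0$.
\end{lemm}

\section{Reductions}

\subsection{Symbol smoothing}
Let $t=h^{1/2}\sigma$, $I_h=[0,Th^{-1/2}]$, $J_h=\theta(h^\delta|D_x|)$ and
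\[
\widetilde a(\sigma,x,\xi)=J_h\big(\gamma_0+h^{\frac12}V\cdot\xi+h\gamma_1\big)(h^{\frac12}\sigma,x,\xi).
\]
Choose a real function $\varphi\in C_0^\infty(0,\infty)$ such that $\varpi=\varphi(\widetilde a)$ equals $1$ for $\frac14\le|\xi|\le4$. Let $\cC$ be a compact annulus containing every $\xi$ for which $\widetilde a(\sigma,x,\xi)$ lies, for some $(\sigma,x)$, in a fixed compact neighborhood of $\supp\varphi$ in $(0,\infty)$. Let $\chi_0\in C_0^\infty(\xR^d\setminus0)$ be real and equal to $1$ near a much larger annulus $\cC_0$. We set
\[
a=\chi_0(\xi)\,\widetilde a,\qquad L=\partial_\sigma+\frac ih\,a^w,\qquad \Pi=\varpi^w,
\]
and extend $a$ outside $I_h$ by its values at the end points. The propagator $U(\sigma,\sigma')$ of $L$ is unitary.

The symbol $\gamma_0-|\xi|^{3/2}$ vanishes to second order at $\nabla\eta=0$, and $V=\nabla\psi-\fB\nabla\eta$. The kernel of $J_h$ and its derivatives have mass $O(h^\infty)$ outside the unit ball. Therefore, for $\xi\in\cC_0$,
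\begin{equation}\label{a1}
\big|\partial_x^\beta\partial_\xi^{\beta'}\big(a-|\xi|^{\frac32}\big)\big|\le C_{\beta\beta'}\,h^{-\delta(|\beta|-2)_+}\mu(x),
\qquad \mu:=m^2+h^{\frac12}m+h^2 .
\end{equation}
(For the term $h\gamma_1$, put all the $x$-derivatives on $J_h$ and use $h^{1-2\delta}\le h^{1/2}$.) On the same set $\partial_\xi^2a\ge c>0$, by the convexity of $\gamma_0$. In the variable $x$ we have $\gamma_0\in W^{13/2,\infty}$, $V\in W^{6,\infty}$ and $\gamma_1\in W^{11/2,\infty}$. With the bounds on time derivatives, this gives
\begin{equation}\label{a2}
\begin{gathered}
\partial^\beta_{x,\xi}a\in S_\delta\quad(|\beta|\le3),\qquad h^{-\frac12}\partial_\sigma a\in S_\delta,\\
\|a(\sigma)-\gamma_0(h^{\frac12}\sigma')\|_{C^2(\xR^d\times\cC_0)}\le Ch^{\frac12}(1+|\sigma-\sigma'|)\qquad(\sigma'\in I_h).
\end{gathered}
\end{equation}
Since $\{a,\varpi\}=0$ and $h^{-1/2}\partial_\sigma\varpi\in S_\delta$, \eqref{calc} yields
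\begin{equation}\label{LPi}
[L,\Pi]=O(h^{\frac12}).
\end{equation}

\begin{lemm}\label{red}
The function $u_h(\sigma)=\Pi\,\Phi(h^{1/2}\sigma)$ satisfies $\|\Delta_j(\Phi-u_h)\|=O(h^\infty)$ and
\[
\|u_h(\sigma)\|+h^{-\frac12}\|Lu_h(\sigma)\|\le Ch^s,\qquad
\|u_h(0)\|+\|Lu_h\|_{L^1(I_h,L^2)}\le c_jh^s,\quad (c_j)\in\ell^2 .
\]
\end{lemm}

\begin{proof}
The first claim holds because $\varpi=1$ near $\supp\chi$. Take $\chi_1,\chi_2\in C_0^\infty(\cC_0)$, with $\chi_1=1$ near $\cC$ and $\chi_2=1$ on an annulus so large that $\chi_1(hD_x)T_b(1-\chi_2(hD_x))=0$ for every symbol $b$.

By Taylor's formula and (K), $a^w$ equals the standard quantization of $a-\frac{ih}2\partial_x\cdot\partial_\xi a$ up to $O(h^2)$. We have $\frac{13}2\delta=\frac32$. So on $\cC_0$ this symbol equals
\[
\gamma_0+h^{\frac12}V\cdot\xi+h\big(\gamma_1-\tfrac i2\partial_x\cdot\partial_\xi\gamma_0\big)+O(h^{\frac32}),
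\]
with the same bound for the $\xi$-derivatives of the error. The paradifferential truncation takes place at frequency of order $1/h$ and produces a smaller error. Hence, by (K),
\[
a^w\chi_2(hD_x)=h^{\frac32}\big(T_\gamma-iT_V\cdot\nabla\big)\chi_2(hD_x)+O(h^{\frac32})\,\chi_2(hD_x).
\]
Lemma \ref{sym} and \eqref{LPi} now give
\[
\|u_h\|+h^{-\frac12}\|Lu_h\|\le C\|\chi_2(hD_x)\Phi\|+C\|\chi_2(hD_x)F\|+O(h^\infty).
\]
Both estimates follow, since $h^{1/2}d\sigma=dt$ and $\Phi,F\in L^\infty(I,H^s)$.
\end{proof}

\subsection{Properties of the flow}
A \emph{ray} is a solution $(X,\Xi)$ of $\dot X=\partial_\xi a$, $\dot\Xi=-\partial_xa$. Along a ray, $a$ varies at the rate $O(h^{1/2})$. So a ray issued from $\supp\varpi$ keeps its frequency in $\cC$ during any bounded time, if $h$ is small. Let $v(\zeta)=\frac32|\zeta|^{-1/2}\zeta$.

\begin{lemm}\label{straight}
There is $\eps_0>0$ with the following property. Consider a ray on an interval $J$ of length at most $Th^{-1/2}$, with frequency $\zeta\in\cC$ at some time. Let $E$ be the $1$-neighborhood of $X(J)$, and assume $\eps:=\int_EM\le\eps_0$. Then, on $J$,
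\[
|\Xi-\zeta|+|\dot X-v(\zeta)|\le C(\eps+h^{\frac14}),\qquad
\int_J\jp X^km(X)^2\,d\sigma\le C\int_E\jp x^kM\,dx\quad(k=0,1).
\]
\end{lemm}

\begin{proof}
We have $m(X)^2\le C\int_{B(X,1)}M\le C\eps$. By \eqref{a1}, $\dot X\cdot\zeta\ge c>0$ as long as $|\Xi-\zeta|$ is less than a small constant. On such an interval, a given point belongs to $B(X(\sigma),1)$ only during a bounded time, which gives the second estimate there. On the same interval,
\[
|\Xi-\zeta|\le C\int\mu(X)\,d\sigma\le C\big(\eps+h^{\frac12}|J|^{\frac12}\eps^{\frac12}+h^2|J|\big)\le C(\eps+h^{\frac14}).
\]
By continuity this interval is all of $J$.
\end{proof}

\subsection{Local energy}
The next estimate is proved by Doi's positive commutator method \cite{Doi}, with an incoming multiplier of the kind used in \cite{MMT2}. We write $\theta_r(x)=\theta(|x-x_0|/r)$.

\begin{prop}\label{LE}
If the solution is non-trapping then, uniformly in $x_0\in\xR^d$ and $r\ge1$,
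\[
\int_{I_h}\|\theta_r\Pi\,U(\sigma,0)f\|^2\,d\sigma\le Cr\|f\|^2 .
\]
\end{prop}

\begin{proof}
Let $\cD=\partial_\sigma+\{a,\cdot\}$. We shall construct a real function $e$ such that $\varpi e$ and $\varpi\cD e$ are bounded in $S_\delta$ and
\begin{equation}\label{escape}
\cD e\ge c\,r^{-1}\theta_r^2-Ch^{\frac12}\quad\text{on }\supp\varpi .
\end{equation}
Then, for $u=U(\sigma,0)f$, \eqref{calc} and G\aa rding's inequality give
\[
\frac d{d\sigma}\big((\varpi^2e)^wu,u\big)\ge c\,r^{-1}\|\theta_r\Pi u\|^2-Ch^{\frac12}\|f\|^2,
\]
and it remains to integrate over $I_h$.

Let $n(x)$ range over the $d+1$ functions $x_1,\dots,x_d,|x|$, and set
\[
w(\lambda)=\frac1{|B(0,1)|}\sum_n\int_{|x|\ge R-1}M(x)\,\theta(\lambda-n(x))\,dx .
\]
The function $w$ is bounded with all its derivatives, and $w(n(x))\ge m(x)^2$ for $|x|\ge R$. We fix a large constant $K$. Then we fix $R$ so large that $K\|w\|_{L^1\cap L^\infty}\le\frac18$ and that $\int_{|x|\ge R-1}M$ is small.

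\emph{Step 1.} Let $e_1=\sum_kF_k(x_k)\xi_k$, where
\[
F_k(-\infty)=0,\qquad F_k'(\lambda)=\frac1r\,\theta\Big(\frac{\lambda-x_{0,k}}{2r}\Big)+Kw(\lambda).
\]
Both $F_k$ and $F_k'$ are bounded by absolute constants. By \eqref{a1}, if $K$ is large enough,
\[
\cD e_1=\tfrac32|\xi|^{-\frac12}\sum_kF_k'(x_k)\xi_k^2+O(\mu)\ge c\,r^{-1}\theta_r^2-C\one_{|x|\le R}-Ch^{\frac12}.
\]

\emph{Step 2.} By non-trapping and compactness, there is $\tau_1$ such that, for all $t\in I$, every backward Hamiltonian curve of $\gamma_0(t)$ issued from $\overline B(0,2R)\times\cC$ reaches $|x|=31R$ within time $\tau_1$.

Consider the ray through $(x,\xi)\in\supp\varpi(\sigma)$ at time $\sigma$, and suppose that $|X(\sigma+\tau_1)|\le2R$. Follow it backward from the time $\sigma+\tau_1$. By \eqref{a2} and Gronwall's lemma, it reaches $|X|=30R$ within time $\tau_1$. Apply Lemma \ref{straight} from its last preceding passage through $|X|=2R$. As long as $|X|\ge R$, the velocity equals a fixed vector up to a relative error $10^{-2}$. So the ray cannot come back, and $(x,\xi)$ belongs to the incoming region
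\[
\mathcal I=\big\{10R\le|x|\le R',\ \mathsf c\le-\tfrac34\big\},\qquad \mathsf c=\frac{x\cdot\xi}{|x||\xi|},\quad R'=2R+C\tau_1 .
\]
Therefore $e_2(\sigma,x,\xi)=-\int_0^{\tau_1}\theta(|X(\sigma+\tau)|/R)\,d\tau$ satisfies, on $\supp\varpi$,
\[
\cD e_2=\theta(|x|/R)-\theta(|X(\sigma+\tau_1)|/R)\ge\one_{|x|\le R}-\one_{\mathcal I}.
\]
The second derivatives of $a$ belong to $S_\delta$. Hence so do the first derivatives of the flow over bounded times, and $e_2,\cD e_2\in S_\delta$.

\emph{Step 3.} Let $f_1\ge0$ be smooth and nondecreasing, zero on $[0,R]$, constant near $+\infty$, with $f_1'\ge1$ on $[10R,R']$. Let $f_2$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-\frac12]$ and to $0$ on $[-\frac14,\infty)$. Set
\[
e_3=-f_1(|x|)\,f_2(\widetilde{\mathsf c}\,),\qquad \widetilde{\mathsf c}=\mathsf c+K\int_{|x|}^\infty w .
\]
On $\supp e_3$ we have $\mathsf c\le-\frac14$ and $|x|\ge R$. There $\cD|x|=|v(\xi)|\mathsf c+O(\mu)\le-c$, and
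\[
\cD\widetilde{\mathsf c}=|v(\xi)|\frac{1-\mathsf c^2}{|x|}+O(\mu)-Kw(|x|)\cD|x|\ge-Ch^{\frac12}
\]
if $K$ is large enough. Hence $\cD e_3\ge c\one_{\mathcal I}-Ch^{1/2}$.

The function $e=e_1+K_1(e_2+K_2e_3)$ satisfies \eqref{escape} for large $K_1,K_2$.
\end{proof}

\begin{rema}\label{rem.nt}
The proof of Lemma \ref{straight} applies to the geodesics of a fixed $\Sigma_t$, with $h=0$, $J=\xR$, and $m$ built from $\eta(t)$ alone. So $\Sigma_t$ is non-trapping if $\|\eta(t)\|_{H^{s+1/2}}$ is small. If $\Sigma_0$ is non-trapping, the exit property in Step 2 persists for small $t$, and the same argument shows that $\Sigma_t$ is non-trapping.
\end{rema}

\section{Classical time parametrix}

Set $\rho=1/20$. The cut-off $\chi$ is a finite sum of real functions $\chi_*\in C_0^\infty(B(\xi_0,\rho))$ with $\frac12\le|\xi_0|\le2$. We fix one of them and write $B_k=B(\xi_0,k\rho)$, so that $B_4\subset\cC$.

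Let $\eps_1>0$ be a small constant. For $y\in\xR^d$ and $\sigma_0,\sigma_1\in I_h$, we call the triple $(y,\sigma_0,\sigma_1)$ \emph{good} if every ray issued at time $\sigma_0$ from a point $(y,\zeta)$, $\zeta\in B_4$, satisfies
\begin{equation}\label{good}
\Big|\int_{\sigma_0}^{\sigma_1}(1+|\sigma-\sigma_0|)\,\mu(X(\sigma))\,d\sigma\Big|\le\eps_1 .
\end{equation}

\begin{theo}\label{DISP}
If $\eps_1$ is small enough then, for every good triple,
\[
\big\|\chi_*(hD_x)U(\sigma_1,\sigma_0)\chi_*(hD_x)\delta_y\big\|_{L^\infty}\le C\,(h|\sigma_1-\sigma_0|)^{-d/2}.
\]
\end{theo}

We treat the case $\sigma_1>\sigma_0$, the other being symmetric. Let $\tau=\sigma-\sigma_0\in[0,\sigma_1-\sigma_0]$, denote the rays by $(X,\Xi)(\tau,\zeta)$, and set
\[
\Lambda(\tau)=1+\tau h^{-\delta},\qquad \nu=(1+\tau)\mu(X).
\]
Thus $\int\nu\,d\tau\le\eps_1$ along each ray. Since $\tau\le Th^{-1/2}$,
\begin{equation}\label{small}
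h^{1-\delta}\Lambda\le Ch^{\kappa_0},\qquad\text{and}\qquad \Lambda\,(h/\tau)^{\frac12}\le C\quad\text{if }\tau\ge h .
\end{equation}

\subsection{The eikonal equation}

\begin{lemm}\label{eik}
The map $\Xi(\tau,\cdot)$ is a diffeomorphism from $B_4$ onto a set containing $B_3$, and it sends $B_1$ into $B_2$. On $\Xi(\tau,B_4)$, the problem
\[
\partial_\tau S=a(\sigma,\nabla_\xi S,\xi),\qquad S(0,\xi)=y\cdot\xi,
\]
has a solution such that $\nabla S(\tau,\Xi)=X$ and
\begin{equation}\label{S}
\nabla^2S\ge c\tau,\qquad |\nabla^kS|\le C_k\,\tau\Lambda^{k-2}\quad(k\ge2).
\end{equation}
The field $W(\tau,\xi)=\partial_xa(\sigma,\nabla S,\xi)$ satisfies $|\nabla^lW|\le C_l\,\nu\Lambda^{l-1}$ for $l\ge1$.
\end{lemm}

\begin{proof}
By \eqref{a1} and \eqref{good}, $|\Xi-\zeta|\le C\eps_1$. The matrices $P=\partial_\zeta X$ and $Q=\partial_\zeta\Xi$ solve
\[
\dot P=O(\mu)P+\partial_\xi^2a\,Q,\qquad \dot Q=O(\mu)P+O(\mu)Q,\qquad P(0)=0,\quad Q(0)=\mathrm{Id}.
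\]
As long as $|Q|\le2$ we get $|P|\le C\tau$, and then $|Q-\mathrm{Id}|\le C\int\nu\le C\eps_1$. So these bounds hold throughout, and $P=\int_0^\tau\partial_\xi^2a+O(\eps_1\tau)$. The assertions on $\Xi$ follow. The method of characteristics gives $S$, with $\nabla^2S=PQ^{-1}$. This proves \eqref{S} for $k=2$.

For higher derivatives, note that $\nabla^l[(\partial_x^\beta a)(\sigma,\nabla S,\xi)]$ is a sum of terms
\begin{equation}\label{FdB}
(\nabla_x^i\nabla_\xi^{i'}\partial_x^\beta a)\,\nabla^{l_1+1}S\cdots\nabla^{l_i+1}S,\qquad l_n\ge1,\quad l_1+\dots+l_i+i'=l .
\end{equation}
Let $k\ge3$, assume \eqref{S} at lower orders, and differentiate the equation $k$ times. The term with $i=1$, $i'=0$ combines with $\partial_\tau$ to give the derivative $\partial_\tau-W\cdot\nabla$ along the rays. The terms containing $\nabla^kS$ have a coefficient $O(\nu)$. The remaining terms are $O(1)$ if $i=0$ and $O(\mu\tau\Lambda^{k-2})$ if $i=1$. If $i\ge2$, they are bounded by
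\[
C\mu\,h^{-\delta(i-2)}\tau^i\Lambda^{k-i}\le C\mu\,\tau^2\Lambda^{k-2}.
\]
Thus $|(\partial_\tau-W\cdot\nabla)\nabla^kS|\le C\nu|\nabla^kS|+C+C\nu\tau\Lambda^{k-2}$. Since $\Lambda$ is increasing and $\nabla^kS(0)=0$, Gronwall's lemma gives \eqref{S}.

For $|\beta|=1$, the term \eqref{FdB} is $O(\mu)$ if $i=0$, and $O(\mu h^{-\delta(i-1)}\tau^i\Lambda^{l-i})$ if $i\ge1$. Both are $O(\nu\Lambda^{l-1})$.
\end{proof}

\subsection{The transport equations}
Write $\widehat u(\xi)=\int e^{-ix\cdot\xi/h}u\,dx$. Let $\mathcal A$ be the class of functions $b(\tau,\xi)$ supported in $\Xi(\tau,\supp\chi_*)$ such that $|\nabla^lb|\le C_l\Lambda^l$ for all $l$.

\begin{lemm}\label{transp}
For every $K$ there is $b\in\mathcal A$, with $b(0)=\chi_*$, such that the function $u$ defined by $\widehat u=e^{-iS/h}b$ satisfies $\|Lu\|\le Ch^{K\kappa_0-1-d/2}$.
\end{lemm}

\begin{proof}
Let $b\in\mathcal A$. The spectrum of $a$ in $x$ lies in a ball of radius $2h^{-\delta}$, so $\widehat{a^wu}$ is supported in $B_3$. Put $N(\xi,\xi')=\int_0^1\nabla S(\xi+\lambda(\xi'-\xi))\,d\lambda$. For $\xi\in B_3$,
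\[
e^{iS/h}\,\widehat{a^wu}(\xi)=(2\pi h)^{-d}\iint e^{iz\cdot(\xi'-\xi)/h}\,a\Big(\sigma,N+z,\frac{\xi+\xi'}2\Big)\,b(\xi')\,dz\,d\xi' .
\]
Set $z=h^\delta z'$ and $\xi'=\xi+\xi''/\Lambda$. By \eqref{S} and $h^{-\delta}\tau\le\Lambda$, the amplitude is bounded with all its derivatives in $(z',\xi'')$. The phase becomes $z'\cdot\xi''/(h^{1-\delta}\Lambda)$. We expand by stationary phase for this quadratic form \cite[Chapter 4]{Zw}. Using \eqref{small} and the eikonal equation, we obtain, uniformly on $B_3$,
\[
e^{iS/h}\widehat{Lu}=\mathcal Tb+\mathcal Rb+O(h^{K\kappa_0-1}),\qquad \mathcal T=\partial_\tau-W\cdot\nabla-\tfrac12\cnx W,
\]
where
\[
\mathcal Rb=\frac ih\sum_{2\le|\beta|<K}\frac{(ih)^{|\beta|}}{\beta!}\,
\partial_{\xi'}^\beta\Big[(\partial_x^\beta a)\Big(\sigma,N,\frac{\xi+\xi'}2\Big)b(\xi')\Big]_{\xi'=\xi}.
\]
On the diagonal $N=X$, and each derivative in $\xi$ or $\xi'$ costs a factor $\Lambda$. By \eqref{a1}, the derivatives of order $l$ of a term with $|\beta|=k$ are therefore bounded by
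\[
Ch^{k-1}h^{-\delta(k-2)}\mu\,\Lambda^{k+l}=C\,(\mu h^\delta\Lambda)\,(h^{1-\delta}\Lambda)^{k-1}\Lambda^l .
\]
Since $h^\delta\Lambda\le1+\tau$, we conclude that
\begin{equation}\label{R}
|\nabla^l\mathcal Rb|\le C_l\,h^{\kappa_0}\nu\Lambda^l .
\end{equation}

Now suppose that $\mathcal Tb=f$ and $b(0)\in\{0,\chi_*\}$, where $f$ is supported in $\Xi(\tau,\supp\chi_*)$ and $|\nabla^lf|\le C_l\nu\Lambda^l$. By the bounds on $W$ and induction on $l$,
\[
|(\partial_\tau-W\cdot\nabla)\nabla^lb|\le C\nu|\nabla^lb|+C\nu\Lambda^l,
\]
so that $b\in\mathcal A$. In view of \eqref{R}, we may thus define $b_n\in\mathcal A$ by
\[
\mathcal Tb_0=0,\quad b_0(0)=\chi_*,\qquad \mathcal Tb_{n+1}=-h^{-\kappa_0}\mathcal Rb_n,\quad b_{n+1}(0)=0 .
\]
For $b=\sum_{n<K}h^{n\kappa_0}b_n$ we have $\mathcal Tb+\mathcal Rb=O(h^{K\kappa_0}\nu)=O(h^{K\kappa_0-1/2})$. Plancherel's formula completes the proof.
\end{proof}

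\subsection{End of the proof of Theorem \ref{DISP}}
The function $u$ of Lemma \ref{transp} equals $\chi_*(hD_x)\delta_y$ at $\tau=0$. For $K$ large, Duhamel's formula and Bernstein's inequality give
\[
\big\|\chi_*(hD_x)\big(U(\sigma,\sigma_0)\chi_*(hD_x)\delta_y-u\big)\big\|_{L^\infty}\le C\le C'(h\tau)^{-d/2}.
\]
It remains to estimate
\[
u(\tau,x)=(2\pi h)^{-d}\int e^{i(x\cdot\xi-S(\tau,\xi))/h}\,b(\tau,\xi)\,d\xi .
\]
For $\tau\le h$ the bound $Ch^{-d}$ suffices. For $\tau\ge h$, set $\xi=\xi_0+(h/\tau)^{1/2}\zeta$ and $\Psi(\zeta)=(x\cdot\xi-S)/h$. By \eqref{small} and \eqref{S}, the amplitude and $\nabla^2\Psi$ are bounded with all their $\zeta$-derivatives. Moreover $\nabla^2\Psi\ge c$ on a ball containing the support of the amplitude, so that $\nabla\Psi$ is injective there, with Jacobian bounded below. We integrate by parts $d+1$ times using $\jp{\nabla\Psi}^{-2}(1-i\nabla\Psi\cdot\nabla)$, and find
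\[
|u|\le C(h\tau)^{-d/2}\int\jp{\nabla\Psi}^{-d-1}\,d\zeta\le C(h\tau)^{-d/2}.
\]
This proves Theorem \ref{DISP}.

\subsection{The $TT^*$ argument}
Let $E\subset\xR^d$ be measurable and let $J\subset I_h$ be an interval. We call $(E,J)$ \emph{good} if all the triples $(y,\sigma_0,\sigma_1)\in E\times J\times J$ with $\sigma_0<\sigma_1$ are good, or if all those with $\sigma_0>\sigma_1$ are good. Since $\mu$ is bounded, there is $\tau_0>0$ such that $(\xR^d,J)$ is good whenever $|J|\le\tau_0$.

\begin{prop}\label{TT}
If $(E,J)$ is good, $\sigma_*\in J$ and $(p,q)$ is admissible, then
\[
\|\chi_*(hD_x)u\|_{L^p(J,L^q(E))}\le Ch^{-\frac1p}\big(\|u(\sigma_*)\|+\|Lu\|_{L^1(J,L^2)}\big).
\]
\end{prop}

\begin{proof}
The operators $\mathcal U(\sigma)=\one_J(\sigma)\one_E\,\chi_*(hD_x)U(\sigma,\sigma_*)$ are bounded on $L^2$. By Theorem \ref{DISP}, the kernel of $\mathcal U(\sigma_1)\mathcal U(\sigma_0)^*$ is bounded by $C(h|\sigma_1-\sigma_0|)^{-d/2}$ for one sign of $\sigma_1-\sigma_0$. Taking adjoints gives the other sign. The theorem of Keel and Tao \cite{KT}, in the time variable $h\sigma$, gives the result when $Lu=0$. The general case follows from Duhamel's formula and Minkowski's inequality.
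\end{proof}

\section{Gluing the estimates}

In this section the solution is non-trapping and $(p,q)$ is admissible, with $p<\infty$.

\begin{prop}\label{lin}
Let $\lambda=1$ if \eqref{D} holds, and $\lambda=\frac54$ otherwise. Then
\[
\|\Delta_jU(\sigma,0)f\|_{L^p(I_h,L^q)}\le Ch^{-\lambda/p}\|f\| .
\]
\end{prop}

It suffices to prove this with $\chi_*(hD_x)$ in place of $\Delta_j$. We begin with bounded regions.

\begin{lemm}\label{ball}
Let $c_0>0$, $1\le r\le h^{-1/4}$ and $E\subset B(x_0,r)$. Assume that $(E,J)$ is good whenever $|J|\le c_0r$. Then
\[
\|\chi_*(hD_x)U(\sigma,0)f\|_{L^p(I_h,L^q(E))}\le C(c_0)\,h^{-\frac1p}\|f\| .
\]
\end{lemm}

\begin{proof}
Let $u=\theta_{2r}\Pi U(\sigma,0)f$. In $L^q(E)$ we have $\chi_*(hD_x)(U(\sigma,0)f-u)=O(h^\infty)\|f\|$. The symbol $r\{a,\theta_{2r}\}$ is bounded in $S_\delta$, and $\theta_{4r}=1$ on its support. So \eqref{calc} and \eqref{LPi} give
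\[
\|Lu\|\le Cr^{-1}\|\theta_{4r}\Pi U(\sigma,0)f\|+Ch^{\frac12}\|f\| .
\]
Cut $I_h$ into $O(h^{-1/2}/r)$ intervals $J$ with $c_0r/2\le|J|\le c_0r$. On each of them apply Proposition \ref{TT}, with $\sigma_*$ minimizing $\|u\|$. This gives
\[
\|\chi_*(hD_x)u\|_{L^p(J,L^q(E))}^2\le Ch^{-\frac2p}\Big(\frac1r\int_J\|\theta_{4r}\Pi U(\sigma,0)f\|^2d\sigma+r^2h\|f\|^2\Big).
\]
Since $p\ge2$ and $rh^{1/2}\le1$, we conclude by summing over $J$ and using Proposition \ref{LE}.
\end{proof}

\subsection{Solutions with decay}
Assume \eqref{D}. Let $E_\pm=\{|y|\ge R,\ \pm y\cdot\xi_0\ge0\}$ and $\eps_R=\int_{|x|\ge R/4}\jp xM\,dx$, which tends to $0$ as $R\to\infty$.

Consider a forward ray issued from $E_+\times B_4$, with $R$ large. As long as $|X|\ge R/3$, Lemma \ref{straight} shows that $\dot X$ makes an angle at most $\pi/6$ with $\xi_0$. Hence $|X|\ge\frac12(|y|+c\tau)$, and by continuity this holds at all later times in $I_h$. By Lemma \ref{straight} and the Cauchy--Schwarz inequality,
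\[
\int(1+\tau)m(X)^2d\tau\le C\eps_R,\qquad
h^{\frac12}\int(1+\tau)m(X)\,d\tau\le Ch^{\frac12}(1+Th^{-\frac12})\,\eps_R^{1/2}.
\]
The term $h^2$ in $\mu$ contributes $O(h)$ to \eqref{good}. So $(E_+,I_h)$ is good for a fixed large $R$. Using backward rays, so is $(E_-,I_h)$. Proposition \ref{TT} gives the required estimate on $E_\pm$. Lemma \ref{ball}, with $r=R$ and $c_0=\tau_0/R$, gives it on $B(0,R)$.

\subsection{Solutions without decay}
For dyadic $r\ge1$ set
\[
G_r=\Big\{y\in\xR^d\ :\ r\int_{B(y,2r)}M\le\eps_2\Big\}.
\]
These sets decrease with $r$. Let $r\le h^{-1/4}$. If $c_0$ is small, a ray issued from $y\in G_r$ stays in $B(y,r)$ during the time $c_0r$. By Lemma \ref{straight}, the integral in \eqref{good} is then at most $C\eps_2+Cc_0r^2h^{1/2}$. So we can fix $\eps_2$ and $c_0$ such that $(G_r,J)$ is good whenever $|J|\le c_0r$.

A $4r$-separated subset of $\xR^d\setminus G_r$ has at most $r\|M\|_{L^1}/\eps_2$ points. Hence $\xR^d\setminus G_r$ is covered by $O(r)$ balls of radius $r/2$. Let $r_*$ be the largest dyadic number not exceeding $h^{-1/4}$. Then
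\[
\xR^d\setminus G_{r_*}=(\xR^d\setminus G_1)\cup\bigcup_{r<r_*}(G_r\setminus G_{2r})
\]
is a union of $O(r_*)$ sets to which Lemma \ref{ball} applies with a uniform constant. On $G_{r_*}$ we apply Proposition \ref{TT} on $O(h^{-1/2}/r_*)$ time intervals.

Thus $I_h\times\xR^d$ is covered by $O(h^{-1/4})$ pieces, on each of which the $L^pL^q$ norm is at most $Ch^{-1/p}\|f\|$. If $p\le q$, the $p$-th power of this norm is subadditive, and we obtain the bound $Ch^{-5/(4p)}\|f\|$. The case $p>q$ follows by H\"older's inequality between the pairs $p=q$ and $(\infty,2)$. Proposition \ref{lin} is proved.

\section{Back to estimates for $(\eta,\psi)$}

We now prove Theorems \ref{T1} and \ref{T2}; the case $p=\infty$ is trivial. By Lemma \ref{weight}, we have $\lambda=1$ in Theorem \ref{T1}. Combine Proposition \ref{lin}, Duhamel's formula and Lemma \ref{red}, and return to the time $t$. We find
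\[
\|\Delta_j\Phi\|_{L^p(I,L^q)}\le c_j\,2^{-j\varsigma},\qquad (c_j)\in\ell^2,\qquad \varsigma=s+\frac1{2p}-\frac\lambda p .
\]
(Bounded values of $j$ are covered by Bernstein's inequality.) Since $p\ge2$, it follows that $\Phi\in L^p(I,B^\varsigma_{q,2})$. The same then holds for $T_{\mathsf p}\eta=\RE\Phi$ and $T_{\mathsf q}(\psi-T_\fB\eta)=\IM\Phi$.

By the symbolic calculus, $T_{\mathsf p}$ and $T_{\mathsf q}$ have paradifferential left inverses, of orders $-\frac12$ and $0$, modulo operators of order $-1$. The resulting errors are bounded in $H^{s+3/2}$ and $H^{s+1}$ respectively. Now $H^{s+1}\subset B^s_{q,2}$, because $\frac d2-\frac dq\le1$. So $\eta\in L^p(I,B^{\varsigma+1/2}_{q,2})$ and $\psi-T_\fB\eta\in L^p(I,B^\varsigma_{q,2})$, whence $\psi\in L^p(I,B^\varsigma_{q,2})$. Finally $B^\varsigma_{q,2}\subset W^{\varsigma,q}$ for $2\le q<\infty$. The values $\lambda=1$ and $\lambda=\frac54$ give $\varsigma=s-\frac1{2p}$ and $\varsigma=s-\frac3{4p}$, as claimed.

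\section{Counterexamples}

\subsection{Gaussian beams}
We first reduce Theorem \ref{T3} to a property of the initial surface. Let $\ell_n=4^n$.

\begin{prop}\label{beam}
Let $0<\vartheta\le1$, and let $\eta_0\in H^\infty$ vanish near the origin. Assume that for each large $n$ there are a unit speed geodesic of $\Sigma_0$ issued from the origin, a parallel orthonormal frame $N_2,\dots,N_d$ normal to it, and complex Jacobi fields $y_iN_i$, such that
\begin{equation}\label{guide}
\begin{gathered}
\IM(\overline{y_i}\,y_i')=1,\qquad |y_i|+|y_i'|\le C\ell_n^2\quad\text{on }[0,18\ell_n],\\
|y_i|^2\le C\ell_n^{1-\vartheta}\quad\text{on }[12\ell_n,18\ell_n].
\end{gathered}
\end{equation}
Then there is $\psi_0$, supported in the unit ball and arbitrarily small in $H^s$, such that the solution with data $(\eta_0,\psi_0)$ has loss $\kappa=\vartheta/(2A)$. Here $A$ depends only on $d$.
\end{prop}

\begin{proof}
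Let $h_n=\ell_n^{-A}$, where $A$ is a large integer. We drop the index $n$ when possible.

\emph{Step 1: the linearized flow.} Lift the geodesic to a Hamiltonian curve $z(\sigma)=(x(\sigma),\xi(\sigma))$ of $\gamma_0(0)$ on the level set $\gamma_0=1$. Its speed is $\frac32$, so we consider $0\le\sigma\le12\ell$. By homogeneity, the linearized flow along $z$ has the solutions $\dot z$ and $\frac\sigma2\dot z+(0,\xi)$. Their symplectic product is $\frac32$. Normal Jacobi fields give solutions which are symplectically orthogonal to these two, and on which the symplectic form is the Wronskian.

Let $\binom YZ$ be the $2d\times d$ matrix whose first column is
\[
\tfrac23\ell^{\frac12}\dot z+i\ell^{-\frac12}\big(\tfrac\sigma2\dot z+(0,\xi)\big),
\]
and whose other columns are the solutions given by the $y_iN_i$. Then ${}^tYZ$ is symmetric and $Y^*Z-Z^*Y=2i\,\mathrm{Id}$. The last identity implies $|Y^{-1}|\le|Z|$. By \eqref{guide} and Hadamard's inequality,
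\begin{equation}\label{YZ}
|Y|+|Y^{-1}|+|Z|\le C\ell^2,\qquad\text{and}\qquad |\det Y|^2\le C\ell^{\,d-\vartheta(d-1)}\quad\text{on }[8\ell,12\ell].
\end{equation}
The real and imaginary parts of $\binom YZ$ form a symplectic fundamental matrix. So the linearized flow between any two times has norm $O(\ell^4)$.

Let $Q_\sigma(w)=\frac12\nabla^2\gamma_0(0,z(\sigma))w\cdot w$ for $w\in\xR^{2d}$. It is classical \cite{Ha,CR} that
\[
\phi_0(\sigma,x)=\pi^{-\frac d4}(\det Y)^{-\frac12}\exp\big(\tfrac i2\,x\cdot ZY^{-1}x\big)
\]
solves $i\partial_\sigma\phi_0=Q_\sigma^w(x,D_x)\phi_0$, and that $|\phi_0|=\pi^{-d/4}|\det Y|^{-1/2}e^{-|Y^{-1}x|^2/2}$.

\emph{Step 2: the data.} Let $\mathcal G_z$ be the unitary operator obtained by composing the dilation $\phi\mapsto h^{-d/4}\phi(h^{-1/2}\cdot)$ with the semi-classical Weyl translation by $z$. It conjugates $a^w(x,hD_x)$ to the Weyl operator, with parameter $1$, of symbol $a(z+h^{1/2}w)$. Put $f_n=\mathcal G_{z(0)}\phi_0(0)$ and
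\[
\psi_0=\theta_0\sum_{n\ge n_0}n^{-2}h_n^s\RE f_n .
\]
Here $\theta_0\in C_0^\infty(B(0,1))$ equals $1$ near $0$, and $\eta_0=0$ near $\supp\theta_0$.

By \eqref{YZ}, if $A\ge9$ and $n$ is large, $f_n$ is a normalized Gaussian centered at $0$, of width at most $h_n^{1/4}$. Its Fourier transform is centered on the sphere of radius $1/h_n$ and has width at most $h_n^{-3/4}$. Hence $\|\psi_0\|_{H^s}\le C/n_0$. Moreover $(\theta_0\RE f_k,f_n)=O(\min(h_k,h_n)^\infty)$ for $k\ne n$.

Let $(\eta,\psi)$ be the solution with data $(\eta_0,\psi_0)$, and let $u_h$ be as in Lemma \ref{red}. Since $\eta_0\in H^\infty$ and $\mathsf q|_{t=0}=1$ near $\supp\psi_0$, we have $\Phi(0)-i\psi_0\in H^\infty$. Also $\Pi f_n=f_n+O(h^\infty)$. Therefore
\begin{equation}\label{pair0}
(u_h(0),f_n)=\tfrac i2\,n^{-2}h^s+O(h^\infty).
\end{equation}

\emph{Step 3: propagation.} By \eqref{a2} and Taylor's formula, at $z=z(\sigma)$,
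\[
a(\sigma,z+h^{\frac12}w)=a(\sigma,z)+h^{\frac12}\nabla\gamma_0(0,z)\cdot w+h\big(k(\sigma)\cdot w+Q_\sigma(w)\big)+r(\sigma,w),
\]
where $|k(\sigma)|\le C\ell$ and $|\partial_w^\beta r|\le C_\beta\,\ell h^{3/2}\jp w^3$. Let $\phi$ solve
\[
i\partial_\sigma\phi=(k\cdot w+Q_\sigma)^w(x,D_x)\phi,\qquad \phi(0)=\phi_0(0).
\]
Up to a factor of modulus one, $\phi$ is the Weyl translate of $\phi_0$ by the Hamiltonian curve of $k\cdot w+Q_\sigma$ issued from $0$. This curve is $O(\ell^6)$. So each Schwartz seminorm of $\phi$ is bounded by a fixed power of $\ell$.

Set $v=e^{i\Psi(\sigma)}\mathcal G_{z(\sigma)}\phi$, with $\Psi$ real and $\Psi(0)=0$. In $Lv$, the derivative of $\mathcal G_{z(\sigma)}$ cancels the term $\nabla\gamma_0\cdot w$, and we choose $\Psi$ to cancel the scalar terms. We are left with
\[
\|Lv\|=h^{-1}\|r^w(x,D_x)\phi\|\le Ch^{\frac12}\ell^{A_0},
\]
where $A_0$ depends only on $d$. By Lemma \ref{red}, the derivative of $(u_h,v)$ is then $O(h^{s+1/2}\ell^{A_0})$. We fix $A\ge\max(9,2A_0+4)$. In view of \eqref{pair0}, for $n$ large,
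\[
|(u_h(\sigma),v(\sigma))|\ge\tfrac14\,n^{-2}h^s\qquad(0\le\sigma\le12\ell).
\]

\emph{Step 4: conclusion.} We have $\frac1{q'}-\frac12=\frac2{dp}$. So by \eqref{YZ}, on $[8\ell,12\ell]$,
\[
\|v\|_{L^{q'}}=C\big(h^{\frac d2}|\det Y|\big)^{\frac2{dp}}\le C(h\ell)^{\frac1p}\,\ell^{-\frac{\vartheta(d-1)}{dp}} .
\]
Since $\frac{d-1}d\ge\frac12$ and $\ell^{\vartheta/2}=h^{-\kappa}$, H\"older's inequality gives
\[
\|u_h\|_{L^p([8\ell,12\ell],L^q)}\ge c\,n^{-2}h^{s-\frac1p-\frac\kappa p}.
\]
Suppose that $(\eta,\psi)\in L^p([0,T'],\cW^{\varsigma,q})$ with $\varsigma=s-\frac{1+\kappa}{2p}$. Then $\Phi\in L^p([0,T'],B^\varsigma_{q,\infty})$. By (K), $\Pi$ is bounded on $L^q$, and $12\ell h^{1/2}\le T'$ for $n$ large. The left-hand side above is then at most $Ch^{\varsigma-\frac1{2p}}=Ch^{s-\frac1p-\frac\kappa{2p}}$. This is a contradiction as $n\to\infty$.
\end{proof}

\subsection{A bump is a lens}
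Fix a smooth function $f$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. The \emph{bump} of height $\epsilon$ centered at $x_0$ is the graph of $\epsilon f(|x-x_0|)$. In polar coordinates its metric is $(1+\epsilon^2f'(r)^2)dr^2+r^2d\omega^2$.

Consider a geodesic arriving along a line at signed distance $\mathsf b\in(-2,2)$ from $x_0$. It stays in a plane containing this line and $x_0$. By Clairaut's relation, it leaves along the image of the incoming line under the rotation about $x_0$ of angle
\[
\Theta(\mathsf b)=2\mathsf b\int_2^3\frac{\sqrt{1+\epsilon^2f'(r)^2}-1}{r\sqrt{r^2-\mathsf b^2}}\,dr,
\]
and it is deflected towards $x_0$. For $0\le\mathsf b\le1$ and small $\epsilon$, we have $c\epsilon^2\le\Theta'(\mathsf b)\le C\epsilon^2$.

On each of the two lines, the components of a normal Jacobi field are affine functions. We describe them by their value and slope $(y,y')$ at the point of the line closest to $x_0$. For variations within the plane, $y$ is the variation of $\mathsf b$, and $-y'$ is that of the direction. For $\mathsf b=1$, variations orthogonal to the plane come from rotations about $x_0$, so they are restrictions of linear functions of $x-x_0$. In these two cases the bump acts on $(y,y')$ respectively by
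\begin{equation}\label{lens}
\begin{pmatrix}1&0\\-\Theta'(\mathsf b)&1\end{pmatrix},\qquad
\begin{pmatrix}\cos\Theta(1)&\sin\Theta(1)\\-\sin\Theta(1)&\cos\Theta(1)\end{pmatrix}.
\end{equation}
Inside the bump, $|y|+|y'|$ is bounded by a constant times its incoming value.

\subsection{Proof of Theorem \ref{T3}$(a)$}
Fix $0<\vartheta<\frac12-\alpha$. Let $\epsilon_n=\ell_n^{\vartheta-1}$ and $\omega_n=(\cos2^{-n},\sin2^{-n},0,\dots,0)$, and set
\[
\eta_0(x)=\sum_{n\ge n_1}\ \sum_{\ell_n\le k<2\ell_n}\epsilon_nf(|x-10k\omega_n|).
\]
For $n_1$ large the bumps are disjoint, and the half-line $\xR_+\omega_n$ meets only those of the $n$-th row. For every integer $l$,
\[
\|\jp x^\alpha\eta_0\|_{H^l}^2\le C_l\sum_{n\ge n_1}\ell_n^{2\alpha+1}\epsilon_n^2=C_l\sum_{n\ge n_1}\ell_n^{2\alpha+2\vartheta-1},
\]
which tends to $0$ as $n_1\to\infty$.

The half-line $\xR_+\omega_n$ is the projection of a geodesic, which crosses each bump of the $n$-th row with $\mathsf b=0$. By rotational symmetry, the first matrix in \eqref{lens} applies in every normal direction. So the values $y^{(k)}$ at the successive centers satisfy
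\[
y^{(k+1)}-2y^{(k)}+y^{(k-1)}=-10\,\Theta'(0)\,y^{(k)} .
\]
Define $\lambda_n\in(0,\frac\pi2)$ by $2\cos\lambda_n=2-10\Theta'(0)$; it is comparable to $\epsilon_n$. The solution $y^{(k)}=(10/\sin\lambda_n)^{1/2}e^{ik\lambda_n}$ has $\IM(\overline y\,y')=1$, and $|y|^2\le C/\epsilon_n=C\ell_n^{1-\vartheta}$ along the row. Between the origin and the row, $y$ is affine. Thus \eqref{guide} holds, and Proposition \ref{beam} applies. The data are arbitrarily small. By Remark \ref{rem.nt}, the solution is non-trapping if $T$ is small.

\subsection{Proof of Theorem \ref{T3}$(b)$}
Let $N$ be a large integer, and choose the small height $\epsilon$ such that $\Theta(1)=2\pi/N$. Let $\eta_0$ be the sum of $N$ such bumps, centered at the vertices of a regular polygon of side $10$ in the $(x_1,x_2)$-plane.

Consider the lines parallel to the sides, at distance $1$ on the outside. Each bump sends one of these lines onto the next, so they give a closed geodesic. We place the origin on it, half-way between two bumps.

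By symmetry, the unit normal within the plane and the vectors $\partial_{x_3},\dots,\partial_{x_d}$ form a parallel frame in which the Jacobi equation is diagonal. The map from one bump to the next is the product of $\left(\begin{smallmatrix}1&10\\0&1\end{smallmatrix}\right)$ with one of the matrices \eqref{lens}. It has determinant $1$, and its trace is
\[
2-10\,\Theta'(1)\qquad\text{or}\qquad 2\cos\Theta(1)-10\sin\Theta(1).
\]
For $N$ large both numbers lie in $(0,2)$. Hence all normal Jacobi fields are bounded, and \eqref{guide} holds with $\vartheta=1$. Proposition \ref{beam} completes the proof.

\section{Appendix}

We prove Lemma \ref{weight}. For $0<\eps\le1$ let $\omega(x)=\jp x^{1/2}\jp{\eps x}^{-1/2}$. This weight is bounded, $\omega\ge1$, and $|\partial^\beta\omega|\le C_\beta\jp x^{-1/2}$ for $\beta\ne0$. All the estimates below are uniform in $\eps$, $t\in I$ and $\lambda\in[0,1]$.

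\emph{Step 1.} We claim that
\begin{equation}\label{comm}
\|[\omega,G(\lambda\eta)]f\|_{H^{\varsigma-1}}\le C\|f\|_{H^\varsigma},\qquad \tfrac32\le\varsigma\le s-1 .
\end{equation}
Let $\Omega$ be the fluid domain below the graph of $\lambda\eta$, and let $\phi_f$ be the harmonic extension of $f$. Then
\begin{equation}\label{hardy}
\|\jp x^{-\frac12}\phi_f\|_{L^2(\Omega)}+\|\jp x^{-\frac12}\jp y\nabla\phi_f\|_{L^2(\Omega)}\le C\|f\|_{H^1}.
\end{equation}
In a layer of bounded depth, this follows from the energy estimate and Poincar\'e's inequality. In infinite depth we have $\phi_f=e^{(y-y_0)|D_x|}f_1$ below the level $y_0=-1-\|\eta\|_{L^\infty}$, with $\|f_1\|\le C\|f\|_{H^1}$. There \eqref{hardy} follows from Plancherel's formula and Hardy's inequality $\||x|^{-1/2}u\|\le C\||D_x|^{1/2}u\|$, which holds because $d\ge2$.

The function $z=\omega\phi_f-\phi_{\omega f}$ has finite energy and vanishes on the surface. For every test function $\varphi$ vanishing on the surface,
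\[
\int_\Omega\nabla_{x,y}z\cdot\nabla_{x,y}\varphi=\int_\Omega\nabla\omega\cdot(\phi_f\nabla\varphi-\varphi\nabla\phi_f).
\]
By \eqref{hardy} and Hardy's inequality $\|\jp y^{-1}\varphi\|_{L^2(\Omega)}\le C\|\partial_y\varphi\|_{L^2(\Omega)}$, we get $\|\nabla_{x,y}z\|_{L^2(\Omega)}\le C\|f\|_{H^1}$.

Moreover $\Delta_{x,y}z=2\nabla\omega\cdot\nabla\phi_f+\phi_f\Delta\omega$. Let $k$ be an integer with $2\le k\le s+\frac12$. Elliptic regularity in a strip below the flattened surface (see \cite[Chapter 2]{La}) bounds first $\phi_f$, and then $z$, in $H^k$ by $C\|f\|_{H^{k-1/2}}$. On the surface,
\[
(\partial_y-\lambda\nabla\eta\cdot\nabla)z=[\omega,G(\lambda\eta)]f-\lambda f\,\nabla\eta\cdot\nabla\omega .
\]
This gives the bound in \eqref{comm} for $\varsigma=k-\frac12$, and the general case follows by interpolation. In particular, in the same range,
\begin{equation}\label{wG}
\|\omega G(\lambda\eta)f\|_{H^{\varsigma-1}}\le C\|\omega f\|_{H^\varsigma}.
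\end{equation}

\emph{Step 2.} Fix $r$ with $\frac92+\frac d2<r<\min(s_0-\frac12,s-\frac52)$, and let $\mathcal E(t)=\|\omega(\eta,\psi)\|_{\cH^r}$. Write \eqref{system} as
\begin{equation}\label{semi}
\partial_t\eta-G(0)\psi=N_1,\qquad \partial_t\psi+(g-\Delta)\eta=N_2 .
\end{equation}
Let $\fB_\lambda,V_\lambda$ be the velocities associated with $(\lambda\eta,\psi)$. By \eqref{shape},
\begin{align*}
N_1&=-\int_0^1\big(G(\lambda\eta)(\eta\fB_\lambda)+\cnx(\eta V_\lambda)\big)\,d\lambda,\\
N_2&=\cnx\big((\jp{\nabla\eta}^{-1}-1)\nabla\eta\big)-\tfrac12|\nabla\psi|^2+\tfrac12\fB\,\big(G(\eta)\psi+\nabla\eta\cdot\nabla\psi\big).
\end{align*}
Each product here has two factors $f_1,f_2$ which satisfy $\|f_i\|_{H^{s-1}}\le C$ and, by \eqref{wG}, $\|\omega f_i\|_{L^\infty}\le C\mathcal E$. The tame product estimate, applied on unit cubes and summed, gives
\[
\|\omega f_1f_2\|_{H^{r+3/2}}\le C\|\omega f_1\|_{L^\infty}\|f_2\|_{H^{r+3/2}}+C\|\omega f_2\|_{L^\infty}\|f_1\|_{H^{r+3/2}}\le C\mathcal E,
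\]
because $r+\frac32\le s-1$. Using \eqref{wG} again, we find $\|\omega(N_1,N_2)\|_{\cH^r}\le C\mathcal E$. By \eqref{comm}, the pair $([\omega,G(0)]\psi,[\omega,\Delta]\eta)$ is bounded in $\cH^r$.

The constant coefficient system on the left of \eqref{semi} generates a group which is bounded on $\cH^r$ for $|t|\le T$. Hence $\mathcal E(t)\le C+C\int_0^t\mathcal E$. We apply Gronwall's lemma and let $\eps\to0$, which gives $\jp x^{1/2}(\eta,\psi)\in L^\infty(I,\cH^r)$. By \eqref{semi}, $\jp x^{1/2}\partial_t(\eta,\psi)\in L^\infty(I,\cH^{r-3/2})$. Since $r-\frac32>3+\frac d2$, condition \eqref{D} follows from \eqref{Mint}.

\end{document}
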